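\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\numberwithin{equation}{section}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathbb R}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\1}{\mathbf 1}
\newcommand{\bmo}{\mathrm{BMO}_d}
\newcommand{\nb}{\|b\|_{\bmo}}
\newcommand{\G}{\mathcal G}
\newcommand{\Aw}{[w]_{A_2^d}}
\DeclareMathOperator{\ch}{ch}

\title[Moments, signs, and dyadic paraproducts]{Square function moments, signs, and the $A_2$ growth of dyadic paraproducts}
\author{Claude}
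\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Phi_b(Q)$ be the largest norm of the dyadic paraproduct $\pi_b$ on $L^2(w)$ among weights with $[w]_{A_2^d}\le Q$, and let $N_b(Q)$ be the largest normalized $L^{2Q}$ norm of a local square function of $b$. We prove that, for every symbol, $\Phi_b(Q)$ lies between constant multiples of $Q^{1/2}N_b(Q)$ and $(Q\log(e+Q))^{1/2}N_b(Q)$. This determines the growth exponent of every symbol. If $A_2^d$ is replaced by $A_s^d$ with $1\le s<2$, the worst norm is comparable to $Q^{1/2}N_b(Q)$, with no logarithm. For $A_2^d$ the gap cannot be reduced by any quantity that depends only on the sizes of the Haar coefficients: for every possible growth of $N_b$, our lower and upper bounds are attained by two symbols whose coefficients differ only in sign. We also find the worst growth under an arbitrary decay of the scale tails.
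\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The study of operator norms as functions of Muckenhoupt's characteristic goes back to Buckley \cite{Bu93}. Linear bounds in $[w]_{A_2}$ on $L^2(w)$ were proved for the martingale transform by Wittwer \cite{Wi00}, for the dyadic square function by Hukovic, Treil and Volberg \cite{HTV00}, and for all Calder\'on--Zygmund operators by Hyt\"onen \cite{Hy12}.

Let $\D$ be the dyadic intervals of $\R$, and let $I_l,I_r$ be the halves of $I$. Put $r_I=\1_{I_l}-\1_{I_r}$ and write a real symbol as $b=\sum_Ic_Ir_I$, so that $c_I|I|^{1/2}$ is its usual Haar coefficient. The dyadic paraproduct is
\[
\pi_bf=\sum_{I\in\D}c_I\avg f_Ir_I,\qquad \avg f_I=\frac1{|I|}\int_If .
\]
Beznosova \cite{Be08} proved $\|\pi_b\|_{L^2(w)}\lesssim\Aw\nb$, where $\Aw=\sup_{I\in\D}\avg w_I\avg{w^{-1}}_I$ and $\nb^2=\sup_{J\in\D}|J|^{-1}\sum_{I\subseteq J}c_I^2|I|$.

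\subsection{Growth for a fixed symbol}
Chung \cite{Ch26} introduced
\[
\Phi_b(Q)=\sup\{\|\pi_b\|_{L^2(w)}:\Aw\le Q\},\qquad \G_\alpha=\Big\{b:\sup_{Q\ge1}Q^{-\alpha}\Phi_b(Q)<\infty\Big\},
\]
and asked how the growth of $\Phi_b$ can be read from $b$. His first main theorem treats symbols whose scale tails decay like $K^{-\kappa}$ in $\bmo$. It gives their worst growth when $\kappa\ne\frac12$, and leaves a gap of $(\log Q)^{1/2}$ when $\kappa=\frac12$. His second concerns the square function $S_db=(\sum_Ic_I^2\1_I)^{1/2}$: the condition $S_db\in L^\infty$ is necessary for $b\in\G_{1/2}$, and it is sufficient if the coefficients lie on one chain. He also showed that it always implies $b\in\G_{3/4}$, and conjectured that it characterizes $\G_{1/2}$ \cite[Conjecture~9.1]{Ch26}.

We give two-sided estimates for an arbitrary symbol at each value of $Q$. They use the moments
\begin{equation}\label{eq:N}
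N_b(Q)=\sup_{J\in\D}\big\langle(S_Jb)^{2Q}\big\rangle_J^{1/(2Q)},\qquad S_Jb=\Big(\sum_{I\subseteq J}c_I^2\1_I\Big)^{1/2}.
\end{equation}
The function $N_b$ is nondecreasing, starts at $N_b(1)=\nb$, and tends to $\|S_db\|_\infty$. It is at most $3Q^{1/2}\nb$ by Lemma~\ref{lem:JN}. We also consider the smaller weight classes given by
\[
[w]_{A_s^d}=\sup_{I\in\D}\avg w_I\avg{w^{-1/(s-1)}}_I^{s-1}\quad(1<s\le2),\qquad [w]_{A_1^d}=\sup_{I\in\D}\avg w_I\|w^{-1}\|_{L^\infty(I)} .
\]
Let $\Phi_{b,s}(Q)$ be the supremum of $\|\pi_b\|_{L^2(w)}$ over $[w]_{A_s^d}\le Q$. By Jensen's inequality it is nondecreasing in $s$, and $\Phi_{b,2}=\Phi_b$.

\subsection{Main results}
All constants implied by $\lesssim$ and $\simeq$ are absolute unless a subscript says otherwise.

\begin{theorem}\label{thmA}
Let $b\in\bmo$ be nonzero and let $Q\ge1$.

\textup{(i)} For $A_2^d$ weights,
\begin{equation}\label{eq:main}
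Q^{1/2}N_b(Q)\lesssim\Phi_b(Q)\lesssim Q^{1/2}N_b(Q)\,\log^{1/2}\Big(e+\frac{Q\nb^2}{N_b(Q)^2}\Big).
\end{equation}

\textup{(ii)} For $1\le s<2$,
\begin{equation}\label{eq:mains}
Q^{1/2}N_b(Q)\lesssim\Phi_{b,s}(Q)\lesssim(2-s)^{-1/2}Q^{1/2}N_b(Q).
\end{equation}
\end{theorem}

The logarithm in \eqref{eq:main} is at most $\log(e+Q)$, and it is bounded when $N_b$ has its maximal order. Thus \eqref{eq:main} contains Beznosova's bound, as well as the necessity of $S_db\in L^\infty$ for minimal growth. The following consequences are immediate.

\begin{corollary}\label{cor:main}
Let $b\in\bmo$ be nonzero.

\textup{(i)} $\displaystyle\limsup_{Q\to\infty}\frac{\log\Phi_b(Q)}{\log Q}=\frac12+\limsup_{Q\to\infty}\frac{\log N_b(Q)}{\log Q}$.

\textup{(ii)} $\Phi_b(Q)=o(Q)$ if and only if $N_b(Q)=o(Q^{1/2})$.

\textup{(iii)} For $1\le s<2$, $\sup_QQ^{-1/2}\Phi_{b,s}(Q)\simeq_s\|S_db\|_\infty$.
\end{corollary}

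Part (iii) says that the conjectured description of minimal growth is correct for every class $A_s^d$ with $s<2$. One would like an exact formula for $s=2$ as well, perhaps with a finer quantity in place of $N_b$. Our second theorem shows that no such formula can be based on the numbers $|c_I|$.

\begin{theorem}\label{thmB}
Let $\phi:[1,\infty)\to[1,\infty)$ be nondecreasing, with $\phi(1)=1$ and $Q^{-1/2}\phi(Q)$ nonincreasing. There are symbols $b^+$ and $b^-$, whose Haar coefficients have the same absolute values, such that for all $Q\ge1$ we have $N_{b^\pm}(Q)\simeq\phi(Q)$ and
\[
\Phi_{b^-}(Q)\simeq Q^{1/2}\phi(Q),\qquad\Phi_{b^+}(Q)\simeq Q^{1/2}\phi(Q)\log^{1/2}\Big(e+\frac Q{\phi(Q)^2}\Big).
\]
\end{theorem}

For every nonzero $b\in\bmo$, Lemma~\ref{lem:JN} shows that $N_b$ is comparable to $Q\mapsto\sup_{t\ge1}t^{-1/2}N_b(tQ)$, which is a multiple of such a function $\phi$. So both sides of \eqref{eq:main} are sharp for every growth of $N_b$ that can occur. Taking $\phi(Q)=Q^{\alpha-1/2}$ shows that \emph{for each $\frac12\le\alpha<1$, membership in $\G_\alpha$ depends on the signs of the Haar coefficients}. In particular, \cite[Conjecture~9.1]{Ch26} is false, and it cannot be repaired by any other condition on the sizes of the coefficients.

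Our last theorem extends the scale-tail bound of \cite[Theorem~1.1(ii)]{Ch26} to arbitrary decay and removes its gap. Put $\Delta_kb=\sum_{|I|=2^{-k}}c_Ir_I$ and $b^{\ge K}=\sum_{|k|\ge K}\Delta_kb$.

\begin{theorem}\label{thmC}
Let $\omega(0)\ge\omega(1)\ge\dots\ge0$ and $Q\ge1$. Then
\[
\sup\big\{\Phi_b(Q):\|b^{\ge K}\|_{\bmo}\le\omega(K)\text{ for all }K\ge0\big\}\simeq\Big(Q\sum_{0\le K<Q}\omega(K)^2\Big)^{1/2}.
\]
\end{theorem}

At the critical rate $\omega(K)=(1+K)^{-1/2}$ the worst growth is therefore $(Q\log(e+Q))^{1/2}$.

\subsection{Methods and earlier work}
The upper bounds start, as in \cite{Be08,Ch26}, by expanding in weighted Haar functions. As in \cite{Ch26}, the remaining positive operator is reduced to testing conditions. We then organize the testing sum by the energy that the weight accumulates between two nested intervals. For the lower bound, we extract from an arbitrary symbol a tree on which its increments have prescribed signs, and build an $A_1^d$ weight on that tree.

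A logarithm of the same order occurs in the weak-type $L^2(w)$ bound for square functions, proved by Domingo-Salazar, Lacey and Rey \cite{DLR16} after Lacey and Scurry \cite{LS}. Cutting a sum at a threshold of order $\log Q$ is an idea from those papers. Os\k ekowski \cite{Os26} proved that their logarithm is necessary. The tree in Section~\ref{sec:signs} uses the mechanism of his example, in which a geometrically growing excursion is restarted after each exit. The blocks that detect signs, and the epochs that prescribe $N_b$, are added here.

\subsection*{Organization}
Section~\ref{sec:prelim} collects the tools. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the upper and lower bounds of Theorem~\ref{thmA}. Theorem~\ref{thmB} is proved in Section~\ref{sec:signs} and Theorem~\ref{thmC} in Section~\ref{sec:rates}. Section~\ref{sec:concl} states what remains open.

\section{Preliminaries}\label{sec:prelim}

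For $b\in\bmo$ and bounded, compactly supported $f,g$, the series for $\langle\pi_bf,g\rangle$ converges absolutely. Deleting coefficients does not increase $\nb$, $N_b$, or the norms of the scale tails. In upper bounds we may therefore work with finite Haar sums.

\begin{lemma}\label{lem:JN}
Let $Q\ge1$ and $\Lambda>0$. If $|\{S_Jb>\Lambda\}|\le4^{-Q}|J|$ for all $J\in\D$, then $N_b(p)^2\le\Lambda^2(1+p/Q)$ for all $p\ge1$. Consequently, for every $b\in\bmo$,
\begin{equation}\label{eq:doubling}
N_b(p)\le3(p/Q)^{1/2}N_b(Q),\qquad p\ge Q\ge1.
\end{equation}
\end{lemma}

\begin{proof}
The set $\{S_Jb>\Lambda\}$ is the union of the maximal $F\subseteq J$ with $\sum_{F\subseteq I\subseteq J}c_I^2>\Lambda^2$. By maximality,
\begin{equation}\label{eq:stop}
(S_Jb)^2\le\Lambda^2+\sum_F(S_Fb)^2 .
\end{equation}
Induction gives $|\{(S_Jb)^2>k\Lambda^2\}|\le4^{-kQ}|J|$ for integers $k\ge1$. Hence $|\{(S_Jb)^2>(1+t)\Lambda^2\}|\le e^{-tQ}|J|$ for $t\ge0$, and integration gives the first claim. By Chebyshev's inequality the hypothesis holds with $\Lambda=2N_b(Q)$, which gives \eqref{eq:doubling}.
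\end{proof}

For the rest of this section, $\Aw\le Q$ and $\sigma=w^{-1}$. The pair $(\mu,\nu)$ stands for either $(w,\sigma)$ or $(\sigma,w)$. Put
\[
q_I=\avg w_I\avg\sigma_I\in[1,Q],\qquad d_I=\frac{w(I_l)-w(I_r)}{w(I)},\qquad D(I,J)=\sum_{J\subsetneq A\subseteq I}d_A^2\quad(J\subseteq I),
\]
and
\[
\lambda_I=|c_Id_I|,\qquad\Gamma_I=\frac1{|I|}\sum_{J\subseteq I}\lambda_Jq_J|J|,\qquad\mathsf C_\mu=\sup_{R\in\D}\frac1{\mu(R)}\sum_{I\subseteq R}c_I^2\mu(I).
\]

We use two known results. The first is the dyadic Carleson embedding theorem: if $m$ is a weight, $\alpha_I\ge0$, and $\sum_{I\subseteq R}\alpha_I\le A\,m(R)$ for all $R\in\D$, then $\sum_I\alpha_I(m(I)^{-1}\int_Ihm)^2\le4A\int h^2m$. With $m=\mu$, $h=|f|\nu$ and $\alpha_I=c_I^2q_I\mu(I)$, it gives
\begin{equation}\label{eq:embed}
\sum_Ic_I^2\avg{|f|}_I^2\,\nu(I)\le4Q\,\mathsf C_\mu\|f\|_{L^2(\nu)}^2 .
\end{equation}
The second is the one-weight case of the testing theorem for positive dyadic operators.

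\begin{theorem}[\cite{NTV99,LSU}]\label{thm:test}
For any numbers $\lambda_I\ge0$, the squared norm of $f\mapsto\sum_I\lambda_I\avg f_I\1_I$ on $L^2(w)$ is at most an absolute constant times $\mathsf T_w+\mathsf T_\sigma$, where
\[
\mathsf T_\mu=\sup_{R\in\D}\frac1{\mu(R)}\int G_R^2\,\nu,\qquad G_R=\sum_{I\subseteq R}\lambda_I\avg\mu_I\1_I .
\]
\end{theorem}

The following reduction is that of \cite[Propositions~6.8 and~6.15]{Ch26}.

\begin{lemma}\label{lem:reduce}
For a finite Haar sum $b$ and $\lambda_I=|c_Id_I|$, we have $\|\pi_b\|_{L^2(w)}^2\lesssim Q\,\mathsf C_\sigma+\mathsf T_w+\mathsf T_\sigma$. Moreover $\int G_R^2\,\nu\le2\Sigma_\mu(R)$, where
\begin{equation}\label{eq:Sigma}
\Sigma_\mu(R)=\sum_{J\subseteq I\subseteq R}\lambda_I\lambda_J\avg\mu_Iq_J|J|=\sum_{I\subseteq R}\lambda_I\Gamma_I\,\mu(I).
\end{equation}
\end{lemma}

\begin{proof}
The functions $r_I-d_I\1_I$ are orthogonal in $L^2(w)$, with squared norms at most $w(I)$. Write
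\[
\pi_bf=\sum_Ic_I\avg f_I(r_I-d_I\1_I)+\sum_Ic_Id_I\avg f_I\1_I,
\]
and apply \eqref{eq:embed} to the first sum and Theorem~\ref{thm:test} to the second. For the last claim, expand the square and use $\avg\mu_J\nu(J)=q_J|J|$.
\end{proof}

\begin{lemma}\label{lem:carleson}
$\mathsf C_\mu\lesssim N_b(Q)^2$.
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $b$ is a finite Haar sum, so that $\mathsf C_\mu<\infty$. Fix $R$ and select the maximal $F\subseteq R$ with $\avg\mu_F>2\avg\mu_R$. They satisfy $\avg\mu_F\le4\avg\mu_R$, and the complement $E$ of their union in $R$ has $|E|\ge|R|/2$. Since $|E|^2\le\mu(E)\nu(R)$, we get $\mu(E)\ge\mu(R)/(4Q)$. Iterate this selection $\lceil8Q\rceil$ times. The last generation has $\mu$-measure at most $e^{-2}\mu(R)$, and $\mu\le4^{9Q}\avg\mu_R$ almost everywhere on the rest of $R$.

For $\Lambda=2^{10}N_b(Q)$, Chebyshev's inequality gives $|\{S_Rb>\Lambda\}|\le4^{-10Q}|R|$. Hence $\mu(\{S_Rb>\Lambda\})\le(e^{-2}+4^{-Q})\mu(R)\le\frac12\mu(R)$. Integrating \eqref{eq:stop}, with $J=R$, against $\mu$ gives $\mathsf C_\mu\le\Lambda^2+\frac12\mathsf C_\mu$.
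\end{proof}

Products of small powers of averages are standard Bellman functions; see \cite{Be08}. We need them with an exponential gain.

\begin{lemma}\label{lem:super}
Let $\tau$ be a weight, let $a,a'>0$ satisfy $3a\le1-a'$, and put $\kappa=a/3$. If $Y_I$ is a fixed positive multiple of $\avg w_I^a\avg\tau_I^{a'}$, then
\begin{equation}\label{eq:super}
\tfrac12(Y_{I_l}+Y_{I_r})\le(1-\kappa d_I^2)Y_I,\qquad\sum_{J\subseteq I}d_J^2e^{\kappa D(I,J)/2}Y_J|J|\le\frac2\kappa Y_I|I| .
\end{equation}
In particular,
\begin{equation}\label{eq:quarter}
\sum_{J\subseteq I}d_J^2e^{D(I,J)/24}q_J^{1/4}|J|\le24\,q_I^{1/4}|I| .
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta=a/(1-a')\le\frac13$. H\"older's inequality and the binomial series give
\[
\frac{Y_{I_l}+Y_{I_r}}{2Y_I}\le\Big(\frac{(1+d_I)^\theta+(1-d_I)^\theta}2\Big)^{1-a'}\le\Big(1-\frac{\theta(1-\theta)}2d_I^2\Big)^{1-a'}\le1-\kappa d_I^2 .
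\]
Put $Z_J=e^{\kappa D(I,J)/2}Y_J|J|$. As $(1-x)e^{x/2}\le1-x/2$ on $[0,1]$, we have $\frac\kappa2d_J^2Z_J\le Z_J-Z_{J_l}-Z_{J_r}$. Summing over $J\subseteq I$ proves \eqref{eq:super}. For \eqref{eq:quarter}, take $\tau=\sigma$ and $a=a'=\frac14$.
\end{proof}

\begin{lemma}\label{lem:energy}
\textup{(i)} $\sum_{I\subseteq R}d_I^2\mu(I)\lesssim Q\,\mu(R)$. \textup{(ii)} $\Gamma_I\lesssim(Qq_I)^{1/2}\nb$.
\end{lemma}

\begin{proof}
(i) This is known \cite{Be08,Ch26}, and follows quickly from \eqref{eq:quarter}. The numbers $\alpha_I=d_I^2q_I^{1/4}|I|$ satisfy $\sum_{J\subseteq I}\alpha_J\le24Q^{1/4}|I|$. Jensen's inequality gives $\avg\nu_I^{-1}\le\avg{\mu^{1/2}}_I^2$, so $d_I^2\mu(I)\le Q^{3/4}\alpha_I\avg{\mu^{1/2}}_I^2$. Apply the Carleson embedding with $m=1$ and $h=\mu^{1/2}\1_R$.

(ii) For $1\le2^j\le Q$, let $\mathcal A_j=\{J\subseteq I:2^j\le q_J<2^{j+1}\}$. Its maximal members $F$ satisfy
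\[
2^{j/2}\sum_F|F|\le\sum_F(w(F)\sigma(F))^{1/2}\le q_I^{1/2}|I| .
\]
By \eqref{eq:quarter}, $\sum_{J\in\mathcal A_j,\,J\subseteq F}d_J^2|J|\lesssim|F|$. The Cauchy--Schwarz inequality in each $F$ now gives
\[
\sum_{J\in\mathcal A_j}\lambda_Jq_J|J|\lesssim2^j\nb\sum_F|F|\le2^{j/2}q_I^{1/2}\nb|I| .
\]
Sum over $j$.
\end{proof}

\section{Upper bounds}\label{sec:upper}

In this section $b$ is a finite Haar sum and $\Aw\le Q$.

\begin{proposition}\label{prop:A2}
For every $L\ge0$ and $R\in\D$,
\begin{equation}\label{eq:nearfar}
\Sigma_\mu(R)\le(L+1)Q\,\mathsf C_\mu\,\mu(R)+5Qe^{-L/48}\nb\sum_{I\subseteq R}\lambda_I\mu(I).
\end{equation}
\end{proposition}

\begin{proof}
First consider the pairs $J\subseteq I$ in \eqref{eq:Sigma} with $D(I,J)\le L$. We have
\[
2\lambda_I\lambda_J\avg\mu_Iq_J|J|\le\big(c_I^2\avg\mu_I^2\,d_J^2+c_J^2\avg\mu_J^2\,d_I^2\big)\nu(J).
\]
For fixed $I$ and $x\in I$, the sum of $d_J^2$ over these intervals $J\ni x$ is at most $L+1$. Hence $\sum_Jd_J^2\nu(J)\le(L+1)\nu(I)$. Similarly, for fixed $J$, the sum of $d_I^2$ over these intervals $I$ is at most $L+1$. Since $\avg\mu_I^2\nu(I)\le Q\mu(I)$, these pairs contribute at most the first term of \eqref{eq:nearfar}.

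For the other pairs, fix $I$. By the Cauchy--Schwarz inequality and \eqref{eq:quarter},
\[
\sum_{\substack{J\subseteq I\\D(I,J)>L}}\lambda_Jq_J|J|\le\nb|I|^{1/2}\Big(\sum_{\substack{J\subseteq I\\D(I,J)>L}}d_J^2q_J^2|J|\Big)^{1/2}\le5Qe^{-L/48}\nb|I| .
\]
Multiply by $\lambda_I\avg\mu_I$ and sum over $I$.
\end{proof}

Below the exponent $2$, the weight has enough room to treat all pairs at once.

\begin{proposition}\label{prop:As}
If $1<s<2$ and $[w]_{A_s^d}\le Q$, then $\Sigma_\mu(R)\lesssim(2-s)^{-1}QN_b(Q)^2\mu(R)$ for $\mu\in\{w,\sigma\}$.
\end{proposition}

\begin{proof}
Put $t=s-1$, $\tau=\sigma^{1/t}$, $a=(1-t)/4$, and
\[
Y_I=\big(Q^{-1}\avg w_I\avg\tau_I^t\big)^a\avg\tau_I^t .
\]
Lemma~\ref{lem:super} applies with $a'=(1+a)t$, because $1-a'=(1-t)(1-t/4)\ge3a$. It gives $\kappa=(2-s)/12$. From $\avg\sigma_I\le\avg\tau_I^t\le Q/\avg w_I$ we obtain
\begin{equation}\label{eq:Y}
\frac{q_I}Q\le\frac{Y_I}{\avg\sigma_I}\le\frac Q{q_I}.
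\end{equation}

\emph{The case $\mu=w$.} By \eqref{eq:Y}, $QY_J\avg w_J\ge q_J^2$. Therefore
\[
2\lambda_I\lambda_J\avg w_Iq_J\le c_I^2\avg w_I^2\,d_J^2Y_Je^{\kappa D(I,J)/2}+Qc_J^2\avg w_J\,d_I^2e^{-\kappa D(I,J)/2}.
\]
Multiply by $|J|$. Sum the first term over $J$, using \eqref{eq:super} and $\avg w_IY_I\le Q$. Sum the second over $I$, using
\[
\sum_{I\supseteq J}d_I^2e^{-\kappa D(I,J)/2}\le1+\int_0^\infty e^{-\kappa x/2}\,dx=1+\frac2\kappa .
\]
This gives $\Sigma_w(R)\lesssim\kappa^{-1}Q\,\mathsf C_w\,w(R)$, and Lemma~\ref{lem:carleson} applies.

\emph{The case $\mu=\sigma$.} The function $B(x,y)=xy/(x+y)$ is concave and increasing for $x,y>0$, and $B(x,y)\le x$. Put $B_I=B(\avg\sigma_I,Y_I)$ and $z=Y_I/\avg\sigma_I$. By concavity, \eqref{eq:super} and \eqref{eq:Y},
\[
\frac{B_{I_l}+B_{I_r}}2\le B\big(\avg\sigma_I,(1-\kappa d_I^2)Y_I\big)\le B_I-\kappa d_I^2\avg\sigma_I\frac z{(1+z)^2}\le B_I-\kappa d_I^2\avg\sigma_I\frac{q_I}{4Q}.
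\]
Telescoping gives $\sum_{I\subseteq R}d_I^2q_I\sigma(I)\le4\kappa^{-1}Q\sigma(R)$. By \eqref{eq:Sigma} and Lemma~\ref{lem:energy}(ii),
\[
\Sigma_\sigma(R)\lesssim Q^{1/2}\nb\sum_{I\subseteq R}|c_Id_I|q_I^{1/2}\sigma(I)\lesssim\kappa^{-1/2}Q\nb\mathsf C_\sigma^{1/2}\sigma(R).
\]
Now use Lemma~\ref{lem:carleson} and $\nb\le N_b(Q)$.
\end{proof}

\section{Trees and the lower bound}\label{sec:lower}

For $F\subseteq P$ in $\D$, write $\beta(P,F)$ for the constant value of $\sum_{F\subsetneq I\subseteq P}c_Ir_I$ on $F$. A \emph{tree} is a finite family $\mathcal P\subset\D$ with a largest member, its root. The successors $\ch(P)$ of $P\in\mathcal P$ are the maximal members of $\mathcal P$ strictly inside $P$, and $P$ is terminal if it has none. A branch runs from the root to a terminal interval.

\begin{lemma}\label{lem:tree}
Let $b\in\bmo$ be nonzero and let $n\ge1$ be an integer. There are a tree $\mathcal P$ and real numbers $a_P$, vanishing on terminal intervals, with the following properties.
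\begin{enumerate}
\item[(a)] Distinct successors of a nonterminal $P$ have disjoint dyadic parents, and $\sum_{F\in\ch(P)}|F|\ge|P|/128$.
\item[(b)] $a_P\,\beta(P,F)\ge a_P^2$ for all $F\in\ch(P)$.
\item[(c)] Each branch has at most $10n$ nonterminal members, and $\sum a_P^2\gtrsim N_b(n)^2$ along it.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Lambda=N_b(n)/2$ and $\eta=\Lambda/(1280n)^{1/2}$. By Lemma~\ref{lem:JN} with $p=Q=n$, some $J$ has $|\{S_Jb>\Lambda\}|>4^{-n}|J|$. Choose $m\ge1$ so large that
\[
E=\Big\{x\in J:\sum_{I\subseteq J,\ |I|>2^{-m}|J|}c_I^2\1_I(x)>\Lambda^2\Big\}
\]
also has $|E|>4^{-n}|J|$. Call the subintervals of $J$ of length $2^{-m}|J|$ \emph{bottom intervals}; the set $E$ is a union of these. Put $u_I=|E\cap I|/|I|$.

We build the tree from the root $J$, keeping $u_P>0$. A selected interval is declared terminal if it is a bottom interval, or if $n$ of its strict ancestors $P$ in the tree have $a_P\ne0$. Let $P$ be selected and not terminal.

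If $|c_P|>\eta$, its only successor is a half $F$ with $u_F\ge u_P$, and $a_P=\beta(P,F)=\pm c_P$. We call this a step of type 0.

If $|c_P|\le\eta$, consider the maximal $F\subsetneq P$ satisfying at least one of the conditions
\[
(1)\ \beta(P,F)\ge\eta,\qquad(2)\ \beta(P,F)\le-\eta,\qquad(3)\ |c_F|>\eta,\qquad(4)\ u_F\ge2u_P\text{ or $F$ is bottom}.
\]
They form a finite partition of $P$. Maximality gives $|\beta(P,F)|\le2\eta$ and $u_F\le4u_P$. Since $\sum_Fu_F|F|=u_P|P|$, those with $u_F\ge u_P/2$ have total length at least $|P|/8$. With $V_F=\sum_{F\subsetneq I\subseteq P}c_I^2$, orthogonality gives
\[
\sum_FV_F|F|=\sum_F\beta(P,F)^2|F|\le4\eta^2|P| .
\]
Thus the intervals with both $u_F\ge u_P/2$ and $V_F\le64\eta^2$ have total length at least $|P|/16$. Among them, a subfamily of total length at least $|P|/64$ satisfies one and the same condition, whose number we call the type of the step. Take the maximal intervals among the dyadic parents of this subfamily. For each of them, choose one half that belongs to the subfamily. The chosen halves form $\ch(P)$. Put $a_P=\eta$ for type 1, $a_P=-\eta$ for type 2, and $a_P=0$ for types 3 and 4. Properties (a) and (b) hold.

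Fix a branch. It has at most $n$ steps of types 0, 1 and 2 together. A step of type 3 either ends the branch or is followed by one of type 0, so there are at most $n+1$ of these. Let $n_4$ be the number of steps of type 4. Each of them, except possibly the last step of the branch, at least doubles $u$. No step reduces $u$ by more than a factor $2$. Hence $1\ge4^{-n}2^{n_4-1}2^{-(2n+2)}$, so $n_4\le4n+3$. The branch has at most $6n+4\le10n$ steps.

If the branch has $n$ nonzero numbers $a_P$, then $\sum a_P^2\ge n\eta^2=\Lambda^2/1280$. Otherwise it ends in a bottom interval with $u>0$, which must lie in $E$. Then
\[
\Lambda^2<\sum_{\text{type }0}a_P^2+10n\cdot64\eta^2=\sum_{\text{type }0}a_P^2+\frac{\Lambda^2}2 .
\]
This proves (c).
\end{proof}

\begin{proposition}\label{prop:lower}
For every $b\in\bmo$ and $Q\ge1$, $\Phi_{b,1}(Q)\gtrsim Q^{1/2}N_b(Q)$.
\end{proposition}

\begin{proof}
Assume $b\ne0$ and take the tree of Lemma~\ref{lem:tree}, with root $J$. Define $m_J=1$ and
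\[
m_F=m_P\,|P|\Big/\sum_{F'\in\ch(P)}|F'|\qquad(F\in\ch(P)).
\]
By (a), $2m_P\le m_F\le128m_P$. The masses $\rho(P)=m_P|P|$ satisfy $\sum_{F\in\ch(P)}\rho(F)=\rho(P)$.

\emph{The weight.} Let $w=m_P$ on each terminal $P$, let $w=m_P/n$ on $E_P=P\setminus\bigcup\ch(P)$ for each nonterminal $P$, and let $w=1/n$ off $J$. By (c), $w(P)\le11\rho(P)$ for every $P\in\mathcal P$. Let $I\subseteq J$, and let $P$ be the smallest member of $\mathcal P$ containing $I$. If $P$ is terminal, $w$ is constant on $I$. Otherwise $I$ consists of successors of $P$ and a part of $E_P$, so $\avg w_I\le11\cdot128\,m_P$, while $w\ge m_P/n$ on $I$. For $I\supsetneq J$ we have $\avg w_I\le11$ and $w\ge1/n$. Thus $[w]_{A_1^d}\le1408n$.

\emph{The test function.} Let $F^*$ denote the dyadic sibling of $F$, and put
\[
f=a_J(\1_J-\1_{J^*})+\sum_{P\in\mathcal P}\ \sum_{F\in\ch(P)}(a_F-a_P)(\1_F-\1_{F^*}),\qquad A=\sum_{P\in\mathcal P}a_P^2\rho(P).
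\]
The function $f$ vanishes on terminal intervals. By (a), the siblings $F^*$ of the successors of $P$ are disjoint subsets of $E_P$. On each of them $f=2a_P-a_F$, and $f=a_P$ on the rest of $E_P$. Therefore
\[
\int_{E_P}f^2w\le\frac1n\Big(8a_P^2\rho(P)+\sum_{F\in\ch(P)}a_F^2\rho(F)\Big).
\]
Adding the contribution of $J^*$ gives $\|f\|_{L^2(w)}^2\le9A/n$.

We have $\avg f_I=0$ for $I\supsetneq J$. If $F\in\ch(P)$ and $F\subsetneq I\subseteq P$, then $I$ contains the parent of $F$. By (a), it contains or misses the parent of every successor of $P$, so $\avg f_I=a_P$. Consequently, on a terminal interval $T$,
\[
\pi_bf=\sum_{P\supsetneq T}a_P\,\beta(P,F_P)\ge\sum_{P\supsetneq T}a_P^2,
\]
where $P$ ranges over $\mathcal P$ and $F_P$ is its successor containing $T$. By (c),
\[
\|\pi_bf\|_{L^2(w)}^2\ge\sum_T\rho(T)\Big(\sum_{P\supsetneq T}a_P^2\Big)^2\gtrsim N_b(n)^2A .
\]
Hence $\Phi_{b,1}(1408n)\gtrsim n^{1/2}N_b(n)$.

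For $Q\ge1408$, take $n=\lfloor Q/1408\rfloor$ and use \eqref{eq:doubling}. For smaller $Q$, testing on indicators with $w=1$ gives $\Phi_{b,1}(Q)\ge\nb\gtrsim Q^{1/2}N_b(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Both lower bounds follow from Proposition~\ref{prop:lower}. For the upper bounds put $N=N_b(Q)$ and $M=\nb$. These bound the corresponding quantities for every finite subfamily of the coefficients. For such a subfamily, Lemmas~\ref{lem:carleson} and~\ref{lem:energy}(i) give $\sum_{I\subseteq R}\lambda_I\mu(I)\lesssim Q^{1/2}N\mu(R)$. Lemma~\ref{lem:reduce} and Proposition~\ref{prop:A2} then yield
\[
\|\pi_b\|_{L^2(w)}^2\lesssim(L+1)QN^2+e^{-L/48}Q^{3/2}MN .
\]
The choice $L=24\log(e+QM^2/N^2)$ proves \eqref{eq:main}. For $1<s<2$, the upper bound in \eqref{eq:mains} follows from Lemmas~\ref{lem:reduce} and~\ref{lem:carleson} and Proposition~\ref{prop:As}. Finally, $\Phi_{b,1}\le\Phi_{b,3/2}$.
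\end{proof}

\section{The role of signs}\label{sec:signs}

For $P\in\D$, let $P_{ll}$ be its leftmost quarter, and put
\[
g_P^\pm=r_P\pm\tfrac12r_{P_l},\qquad B_P=P\setminus P_{ll}.
\]
The two blocks act differently on $P_{ll}$:
\begin{equation}\label{eq:blocks}
\pi_{g_P^+}f=\avg f_P+\tfrac12\avg f_{P_l},\qquad\pi_{g_P^-}f=\frac1{|P|}\int_{P_r}f\qquad\text{on }P_{ll}.
\end{equation}
In particular, the kernel of $\pi_{g_P^-}$ vanishes on $P_{ll}\times P_{ll}$.

\begin{proposition}\label{prop:minus}
Let $b=\sum_{P\in\mathcal B}\gamma_Pg_P^-\in\bmo$, where the sets $B_P$, $P\in\mathcal B$, are pairwise disjoint. Then $\Phi_b(Q)\simeq Q^{1/2}N_b(Q)$.
\end{proposition}

\begin{proof}
Disjointness gives $P_l\notin\mathcal B$ for $P\in\mathcal B$, so $c_P=\gamma_P$. On $B_P$ we have $|\pi_{g_P^-}f|\le2\avg{|f|}_P$. Since $P_r\subset B_P$, \eqref{eq:blocks} gives
\[
|\langle\pi_bf,g\rangle|\le2\sum_{P\in\mathcal B}|c_P|\avg{|f|}_P\int_{B_P}|g|+\sum_{P\in\mathcal B}|c_P|\avg{|g|}_P\int_{B_P}|f| .
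\]
Let $\Aw\le Q$. By the Cauchy--Schwarz inequality and disjointness, the first sum is at most
\[
\Big(\sum_Pc_P^2\avg{|f|}_P^2w(P)\Big)^{1/2}\|g\|_{L^2(\sigma)}\lesssim Q^{1/2}N_b(Q)\|f\|_{L^2(w)}\|g\|_{L^2(\sigma)},
\]
where we used \eqref{eq:embed} and Lemma~\ref{lem:carleson}. The second sum is treated in the same way, with $w$ and $\sigma$ exchanged. The lower bound is Proposition~\ref{prop:lower}.
\end{proof}

\begin{proposition}\label{prop:plus}
Let $K,M\ge1$ be integers, put $n=64^K$ and $H=Mn$, and let $P_0\in\D$ have length $1$. There are finite sums $b^\pm=\sum_{P\in\mathcal B}\gamma_Pg_P^\pm$ over subintervals of $P_0$, with the sets $B_P$ pairwise disjoint, such that
\begin{equation}\label{eq:Nplus}
N_{b^\pm}(p)^2\le\min\{6M,\ 12(1+p/n)\}\qquad(p\ge1).
\end{equation}
Moreover, there are a weight with $\Aw\le1280H$ and a bounded function $f$ supported in $P_0$ with $\|f\|_{L^2(w)}=1$ and $\|\pi_{b^+}f\|_{L^2(w)}^2\ge KMH/8$.
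\end{proposition}

\begin{proof}
\emph{The tree.} For $R\in\D$ and $0\le k\le K$, let $R_k$ be the leftmost dyadic subinterval of $R$ of length $8^{-k}|R|$. For $0\le k<K$, let $R^{(k)}$ be the leftmost dyadic subinterval of length $2^{-k}|R_{k+1}|$ of the sibling of $R_{k+1}$. Thus $R_{k+1}$ and $R^{(k)}$ lie in different halves of $(R_k)_{ll}$, and $\sum_k|R^{(k)}|\le|R|/4$. Starting from $P_0$ in generation $0$, take the intervals $R^{(k)}$ as the successors of $R$, and stop at generation $H$. Define masses and densities by
\[
\rho(P_0)=1,\qquad\rho(R^{(k)})=Z^{-1}64^{-k}\rho(R),\qquad m_R=\rho(R)/|R|,
\]
where $Z=\sum_{k<K}64^{-k}\in[1,2]$. Each generation has total mass $1$.

Assign the cost $64^k$ to the step from $R$ to $R^{(k)}$. Its mean with respect to $\rho$ is $K/Z\le K$. Divide the generations $0,\dots,H-1$ into $M$ \emph{epochs} of $n$ consecutive generations. Call an interval $R$ of generation less than $H$ \emph{active} if the steps leading to $R$ from the first generation of its epoch have total cost at most $2nK$. By Markov's inequality, the active intervals in each of these generations have total mass at least $\frac12$.

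\emph{The symbols.} Put
\[
b^\pm=(nK)^{-1/2}\sum_{R\text{ active}}\ \sum_{k<K}8^kg_{R_k}^\pm .
\]
The sets $B_{R_k}$, $k<K$, are disjoint from one another and from all successors of $R$. So they are pairwise disjoint over the whole tree.

Fix $x$ and an epoch. The active intervals of this epoch that contain $x$ form an initial segment of its generations. If $R$ is one of them and $x\in R^{(k)}$, the blocks of $R$ contribute at most $2\cdot64^k/(nK)$ to $S_db^\pm(x)^2$. By the bound on the total cost, all but the last of these intervals contribute at most $4$ together. The last contributes at most $2$. Thus one epoch contributes at most $6$, and $\|S_db^\pm\|_\infty^2\le6M$.

Let $J\subseteq P_0$, and let $R$, of generation $j$, be the smallest tree interval containing $J$. No block of a strict ancestor of $R$ has a coefficient inside $J$. The tree intervals of generation $j+n+1$, if there are any, cover at most $4^{-n}|J|$ of $J$. On the rest of $J$, only the generations $j,\dots,j+n$ contribute to $S_Jb^\pm$, and these meet at most two epochs. Hence $|\{(S_Jb^\pm)^2>12\}|\le4^{-n}|J|$. The same bound follows for $J\supsetneq P_0$, and it is trivial for $J$ disjoint from $P_0$. Lemma~\ref{lem:JN} now gives \eqref{eq:Nplus}.

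\emph{The weight.} Put $w=1/m_R$ on each $R$ of generation $H$, and $w=H$ off $P_0$. For $R$ of an earlier generation, put
\[
w=\frac{8^KH}{m_R}\ \text{ on }R_K,\qquad w=\frac H{m_R}\ \text{ on }R\setminus\Big(R_K\cup\bigcup_kR^{(k)}\Big).
\]
Every tree interval satisfies
\begin{equation}\label{eq:masses}
\sigma(R)\le2\rho(R),\qquad w(R)\le4H|R|/m_R .
\end{equation}
Indeed, generation $H$ contributes $\rho(R)$ to $\sigma(R)$, and each earlier generation contributes at most $\rho(R)/H$. The second bound follows by backward induction, since the two sets just displayed each have $w$-measure at most $H|R|/m_R$, and
\[
\sum_k\frac{|R^{(k)}|}{m_{R^{(k)}}}=\frac{|R|}{m_R}\cdot\frac Z{64}\sum_{k<K}4^{-k}\le\frac{|R|}{2m_R}.
\]

Let $I\subseteq P_0$ be a dyadic interval on which $w$ is not constant, and let $R$ be the smallest tree interval containing it. There are two cases. In the first, $R_{k+1}\subsetneq I\subseteq R_k$ for some $k<K$. By \eqref{eq:masses} and $H\ge8^k$,
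\[
\sigma(I)\le2\sum_{j\ge k}\rho(R^{(j)})+\frac{m_R|R_k|}H\le5\cdot64^{-k}\rho(R),\qquad w(I)\le\frac{4H|R|^2}{\rho(R)}.
\]
As $|I|^2\ge64^{-k-1}|R|^2$, we get $q_I\le1280H$. In the second case, $I$ contains some $R^{(k)}$ and lies in the sibling of $R_{k+1}$. The density $m'=m_{R^{(k)}}=8Z^{-1}4^{-k}m_R$ lies in $[m_R/H,8m_R]$. Hence $\avg\sigma_I\le2m'$ and $\avg w_I\le8H/m'$, so $q_I\le16H$. Finally, $q_I\le8H$ for $I\supsetneq P_0$. This proves $\Aw\le1280H$.

\emph{The test function.} Let $f=\sigma$ on the intervals of generation $H$, and $f=0$ elsewhere. Then $\|f\|_{L^2(w)}=1$, and $\int_Rf=\rho(R)$ for all tree intervals. Thus
\[
\avg f_{R_k}\ge\rho(R^{(k)})/|R_k|\ge\tfrac12\,8^{-k}m_R .
\]
Let $R$ be active. Every block $g_P^+$ of $b^+$ that meets $R_K$ has $R_K\subset P_{ll}$, so by \eqref{eq:blocks} it contributes nonnegatively there. Keeping only the blocks of $R$, we get $\pi_{b^+}f\ge\frac12(K/n)^{1/2}m_R$ on $R_K$. The intervals $R_K$ are pairwise disjoint, and $w(R_K)=H|R|/m_R$. Therefore
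\[
\|\pi_{b^+}f\|_{L^2(w)}^2\ge\frac{KH}{4n}\sum_{R\text{ active}}\rho(R)\ge\frac{KH^2}{8n}=\frac{KMH}8 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
For $j\ge0$ put $Q_j=2^j$ and $M_j=\lceil\phi(Q_j)^2\rceil$. Let $K_j\ge1$ be the least integer with $n_j=64^{K_j}\ge Q_j/\phi(Q_j)^2$. Then
\[
Q_j\le M_jn_j\le128Q_j,\qquad K_j\gtrsim\log\big(e+Q_j/\phi(Q_j)^2\big).
\]
Let $b_j^\pm$ be given by Proposition~\ref{prop:plus} for $K_j$, $M_j$ and $P_0=[j,j+1)$, and put $b^\pm=\sum_jb_j^\pm$.

For $p\ge Q_j$ we have $M_j\le2\phi(p)^2$. For $p\le Q_j$ we have $p/n_j\le p\,\phi(Q_j)^2/Q_j\le\phi(p)^2$. So \eqref{eq:Nplus} gives $N_{b_j^\pm}(p)^2\le24\phi(p)^2$ for all $j$ and $p$. The summands live on disjoint unit intervals, and hence $N_{b^\pm}\le5\phi$. The coefficient at $[0,1)$ is $\frac18$, so $\|b^\pm\|_{\bmo}\simeq1$.

Put $\Psi(Q)=Q\phi(Q)^2\log(e+Q/\phi(Q)^2)$. This function is nondecreasing, and $\Psi(2Q)\lesssim\Psi(Q)$. On functions supported in $[j,j+1)$, the operators $\pi_{b^+}$ and $\pi_{b_j^+}$ agree. Proposition~\ref{prop:plus} therefore gives $\Phi_{b^+}(1280\cdot128\,Q_j)^2\gtrsim\Psi(Q_j)$. By monotonicity and $\Phi_{b^+}(1)\gtrsim1$, we obtain $\Phi_{b^+}(Q)^2\gtrsim\Psi(Q)$ for all $Q\ge1$.

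Suppose $N_{b^+}(Q)=\varepsilon\phi(Q)$ with $\varepsilon\le1$. Comparing the last bound with the upper bound in \eqref{eq:main} gives $\varepsilon^2(1+\log(25/\varepsilon^2))\gtrsim1$, so $\varepsilon\gtrsim1$. Thus $N_{b^-}=N_{b^+}\simeq\phi$. Now \eqref{eq:main} gives $\Phi_{b^+}^2\simeq\Psi$, and Proposition~\ref{prop:minus} gives $\Phi_{b^-}(Q)\simeq Q^{1/2}\phi(Q)$.
\end{proof}

\section{Scale tails}\label{sec:rates}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Put $\Omega^2=\sum_{0\le K<Q}\omega(K)^2$. For the lower bound we use a monotone chain, as in \cite[Theorem~6.4]{Ch26}. The symbol $b=2^{-1/2}\sum_{k\ge0}\omega(k)r_{[0,2^{-k})}$ satisfies $\|b^{\ge K}\|_{\bmo}\le\omega(K)$. Since $(S_{[0,1)}b)^2\ge\Omega^2/2$ on $[0,2^{-Q})$, we have $N_b(Q)\ge\Omega/2$, and Proposition~\ref{prop:lower} applies.

For the upper bound, let $b$ be a finite Haar sum satisfying the tail condition, and let $\Aw\le Q$. Let $m\ge0$ be the least integer with $2^m\ge Q$. Partition the scales $k\in\mathbb Z$ into the windows
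\[
\{0\},\qquad\pm[2^j,2^{j+1})\quad(0\le j<m),\qquad\pm[2^m,\infty).
\]
For a window $W$, let $\D_W$ be the intervals at its scales, and put $b^W=\sum_{k\in W}\Delta_kb$, $\beta_W=\|b^W\|_{\bmo}$ and $\ell_W=\min(\#W,Q)$. Monotonicity of $\omega$ gives $\sum_{j\le m}2^j\omega(2^j)^2\lesssim\Omega^2$. Hence
\begin{equation}\label{eq:windows}
\sum_W\ell_W\beta_W^2\lesssim\Omega^2,\qquad\sum_W\beta_W\lesssim\Omega,
\end{equation}
the second bound by the Cauchy--Schwarz inequality against $2^{-j/2}$. For $R\in\D$,
\begin{equation}\label{eq:onewindow}
\sum_{I\in\D_W,\,I\subseteq R}c_I^2\mu(I)\lesssim\ell_W\beta_W^2\mu(R),\qquad\sum_{I\in\D_W,\,I\subseteq R}d_I^2\mu(I)\lesssim\ell_W\mu(R).
\end{equation}
With $\#W$ in place of $\ell_W$, these follow from $|c_I|\le\beta_W$ and $|d_I|\le1$. With $Q$ in place of $\ell_W$, they follow from Lemma~\ref{lem:carleson}, \eqref{eq:doubling} and Lemma~\ref{lem:energy}(i). In particular, $\mathsf C_\mu\lesssim\Omega^2$.

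Fix $R$ and write $G_R=\sum_WG^W$ according to the windows. Apply \eqref{eq:Sigma} and Lemma~\ref{lem:energy}(ii) to $b^W$, and then use \eqref{eq:onewindow}. This gives
\[
\int(G^W)^2\nu\lesssim Q\beta_W\sum_{I\in\D_W,\,I\subseteq R}|c_Id_I|\mu(I)\lesssim Q\ell_W\beta_W^2\mu(R).
\]
Let $\widetilde G^W$ be the sum of the terms of $G_R$ at scales coarser than those of $W$. If it is nonzero, then $W$ has a coarsest scale, the intervals $F\subset R$ at that scale partition $R$, and $\widetilde G^W$ is constant on each of them. Lemma~\ref{lem:energy}(ii) for $b^W$ gives $\int_FG^W\nu\lesssim Q^{1/2}\beta_W(\mu(F)\nu(F))^{1/2}$. Since $0\le\widetilde G^W\le G_R$, the Cauchy--Schwarz inequality over $F$ yields
\[
\int\widetilde G^WG^W\nu\lesssim Q^{1/2}\beta_W\|G_R\|_{L^2(\nu)}\mu(R)^{1/2}.
\]
Now $G_R^2=\sum_W\big((G^W)^2+2\widetilde G^WG^W\big)$, so \eqref{eq:windows} gives
\[
\|G_R\|_{L^2(\nu)}^2\lesssim Q\Omega^2\mu(R)+Q^{1/2}\Omega\,\mu(R)^{1/2}\|G_R\|_{L^2(\nu)} .
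\]
The left side is finite. Thus $\mathsf T_\mu\lesssim Q\Omega^2$, and Lemma~\ref{lem:reduce} completes the proof.
\end{proof}

\begin{remark}
If $b$ is supported on $\ell$ scales, then $\sum_{I\subseteq R}\lambda_I\mu(I)\le\ell^{1/2}\|S_db\|_\infty\mu(R)$. Taking $L=24\log(e+\ell)$ in Proposition~\ref{prop:A2} gives $\Phi_b(Q)\lesssim(Q\log(e+\ell))^{1/2}\|S_db\|_\infty$. Suppose now that $\|\Delta_kb\|_\infty\lesssim(1+|k|)^{-\alpha}$ with $\alpha>\frac12$. Summing this bound over the blocks $2^j\le1+|k|<2^{j+1}$ gives
\[
\Phi_b(Q)\lesssim Q^{1/2}\sum_{j\ge0}(1+j)^{1/2}2^{j(1/2-\alpha)}\lesssim_\alpha Q^{1/2}.
\]
So these symbols have minimal growth, which answers the question in \cite[Remark~5.4]{Ch26}.
\end{remark}

\section{Concluding remarks}\label{sec:concl}

The moments $N_b(Q)$ determine the worst norm of $\pi_b$ over each class $A_s^d$ with $s<2$, up to constants. Over $A_2^d$ they determine it up to the logarithm in \eqref{eq:main}. This is all that the sizes of the coefficients can give. Indeed, suppose that $F(b,Q)$ depends only on $Q$ and the numbers $|c_I|$, and that $F(b,Q)\le\Phi_b(Q)\le\theta(Q)F(b,Q)$ for all $b$. Theorem~\ref{thmB} with $\phi\equiv1$ then forces $\theta(Q)\gtrsim\log^{1/2}(e+Q)$.

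We have not found a weight-free formula, involving the signs, that gives $\Phi_b(Q)$ up to absolute constants for every symbol. Such a formula would have to distinguish the two blocks in \eqref{eq:blocks}. Since they differ in the value of the kernel on $P_{ll}\times P_{ll}$, the kernel of $\pi_b$ seems a more natural starting point than its Haar coefficients.

\end{document}
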